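# Optimal estimation of Gaussian mixtures with dependent labels: linear, exponential and uncomputable exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mixing distribution of a $k$-component Gaussian location mixture can be estimated from $n$ independent samples at the optimal rate $n^{-1/(4k-2)}$, with no separation between the components. In time series, wavelet and image models, however, the labels are dependent, and their joint law is part of what one wants to learn.

This paper develops the separation-free theory for labels that form a weakly interacting $k$-state Markov random field on a Cayley graph. For every finite window, the minimax Wasserstein risk of estimating the latent law is of exact order $n^{-1/\kappa}$ for a rational number $\kappa$. One denoised moment estimator attains all of these rates without knowing them. The largest exponent over all windows is finite, but its growth in $k$ depends on the geometry of the graph. It equals $4k-2$ on the line and is exponential on the regular tree. On the square lattice it eventually exceeds every computable function, even when the interaction is arbitrarily weak. The proofs combine cluster expansions, moment comparison along analytic arcs, and a reduction from Wang tilings.

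## 1 Introduction

### 1.1 Gaussian mixtures with dependent labels

Let $\Gamma$ be an infinite group with generators $g_1,\dots,g_q$, none equal to the identity. Its Cayley graph has an edge $(v,vg_i)$ for every site $v$ and every $i$. Our main examples are the line $\mathbb Z$, the lattice $\mathbb Z^d$, and the 4-regular tree $\mathbb T$, which is the Cayley graph of the free group on two generators.

A model with $k$ states is a triple $\theta=(\lambda,\psi,\mu)$, consisting of

- a probability vector $\lambda$ on $[k]$;
- interactions $\psi_i:[k]^2\to[1-\beta,1+\beta]$ for $i=1,\dots,q$;
- means $\mu:[k]\to[-1,1]$.

Throughout, $\beta$ is any fixed number in $(0,\beta_0]$, where $\beta_0>0$ depends only on $q$. The parameter space $\Theta$ is a compact polytope. Weights may vanish and means may coincide.

On a finite set $G\subset\Gamma$, give the configuration $s\in[k]^G$ probability proportional to
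$$
\prod_{v\in G}\lambda(s_v)\prod_{(v,vg_i)\text{ in }G}\psi_i(s_v,s_{vg_i}).
$$
As $G\uparrow\Gamma$, these laws converge to that of a stationary Markov random field $S$ (Section 2.1). We observe one realization of
$$
X_v=U_v+Z_v,\qquad U_v=\mu(S_v),\qquad v\in B_R. \tag{1}
$$
Here the $Z_v$ are independent standard normals, $B_R$ is the ball of radius $R$ about the identity, and $n=|B_R|$. This is a hidden Markov chain on $\mathbb Z$, a hidden Markov tree on $\mathbb T$, and a hidden Markov random field on $\mathbb Z^d$. The choice $\psi\equiv1$ gives the ordinary Gaussian location mixture.

For a finite nonempty window $\Lambda\subset\Gamma$, the vector $X_\Lambda$ is itself a Gaussian location mixture. Its mixing distribution is the law $\nu_\Lambda(\theta)$ of $U_\Lambda$. Unlike $\theta$, this law is always identifiable, and we take it as the target. Write $W_\Lambda(\theta,\theta')=W_1(\nu_\Lambda(\theta),\nu_\Lambda(\theta'))$ for the Wasserstein distance with $\ell_1$ cost, and define the minimax risk
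$$
\mathcal R_n(\Lambda)=\inf_{\hat\nu}\sup_{\theta\in\Theta}\mathbb E_\theta W_1(\nu_\Lambda(\theta),\hat\nu).
$$

### 1.2 Failure of the independent theory

For independent labels, $2k-1$ moments identify the mixing distribution. Wu and Yang [WY20] showed that a stable form of this fact yields the optimal rate $n^{-1/(4k-2)}$. Dependence can hide from many more moments than the number of distinct means suggests.

**Example 1.** Section 5.2 produces a 64-state field on $\mathbb Z^2$ in which $U_v=\pm t$ and any three of the $U_v$ are independent and symmetric. Yet the product of the four values around a unit square has mean $(\beta t/4)^4$. Distinguishing this field from independent signs requires at least of order $t^{-8}$ observations. Thus no estimator of the law on a unit square converges faster than $n^{-1/8}$, although the rate for two independent components is $n^{-1/6}$.

We ask how large this effect can be, and whether moments remain optimal in its presence.

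### 1.3 Main results

The estimator $\hat\theta$, defined in Section 4, projects unbiased estimates of the joint moments of $U$ onto the moments that the model can produce. It does not depend on $\Lambda$.

**Theorem 1 (Optimal rates).** *For every $\Gamma$, $k$ and $\Lambda$, there is a rational number $\kappa=\kappa_\Gamma(k,\Lambda)$ with*
$$
4k-2\le\kappa\le(4k-2)|\Lambda|
$$
*such that, for all large $R$,*
$$
c\,n^{-1/\kappa}\le\mathcal R_n(\Lambda)\le\sup_{\theta\in\Theta}\mathbb E_\theta W_\Lambda(\theta,\hat\theta)\le C\,n^{-1/\kappa}.
$$
*The constants $c,C>0$ do not depend on $R$.*

The exponent cannot grow indefinitely with the window. In fact, the law of the entire field can be estimated at a polynomial rate. Let
$$
\bar d(\theta,\theta')=\sup_\Lambda\frac{W_\Lambda(\theta,\theta')}{|\Lambda|},
$$
which on $\mathbb Z^d$ is Ornstein's distance with cost $|u-u'|$.

**Theorem 2 (The whole field).** *For every $\Gamma$ and $k$ there is $\bar\kappa<\infty$ such that $\sup_\theta\mathbb E_\theta\,\bar d(\theta,\hat\theta)\le Cn^{-1/\bar\kappa}$. In particular,*
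$$
\kappa_\Gamma(k)\triangleq\sup_\Lambda\kappa_\Gamma(k,\Lambda)<\infty .
$$

Our main result describes the growth of this exponent. Let $\mathrm{BB}(r)$ be the busy beaver function: the largest number of steps made by an $r$-state, two-symbol Turing machine that halts when started on a blank tape.

**Theorem 3 (Growth of the exponent).** *For every $\beta\in(0,\beta_0]$:*

1. *On the line, $\kappa_{\mathbb Z}(k)=4k-2$.*
2. *On the tree, $2^{k/32}\le\kappa_{\mathbb T}(k)\le 8k\,3^{8k}$.*
3. *On $\mathbb Z^d$ with $d\ge2$, we have $\kappa_{\mathbb Z^d}(k)\ge2\,\mathrm{BB}(r)$ whenever $k\ge96r+304$.*

Thus the joint law of a hidden chain on any window is estimated at the same rate as a single marginal. On the lattice there is a polynomial rate for each $k$, and an explicit estimator attains it, but no computable function of $k$ bounds its exponent. For instance, $\mathrm{BB}(5)\ge47{,}176{,}870$ [MB90] gives $\kappa_{\mathbb Z^2}(784)>9\times10^7$.

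The lower bounds on the tree and the lattice use fields with only two distinct means, compared with independent signs. The same construction shows that the classical finite-window test for equivalence of hidden Markov chains has no effective analogue in the plane.

**Corollary 1 (Identifiability).** *Let $\Gamma=\mathbb Z^2$. For each $k$, finitely many moments determine the law of $U$, but the degree needed is at least $\mathrm{BB}(r)$ when $k\ge96r+304$. For rational $\beta$, no algorithm decides whether two models with rational parameters give the same law to $X$.*

### 1.4 Related work

**Independent labels.** The study of optimal rates for mixing distributions goes back to Chen [Che95]. Heinrich and Kahn [HK18] found the exponent $4k-2$. Wu and Yang [WY20] attained it by the denoised method of moments, which is our starting point, and Doss, Wu, Yang and Zhou [DWYZ23] treated high dimensions. The use of Noetherianity to show that finitely many moments suffice is due to Belkin and Sinha [BS10]. Balanov, Bendory and Edidin [BBE26] prove rate optimality of moment estimators for a broad class of weak-signal latent-variable models.

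**Chains.** The equivalence problem for hidden Markov chains was posed by Blackwell and Koopmans [BK57]. It is settled by a dimension count that involves words of length less than $2k$ [Paz71]. Our upper bound on the line repeats that count over a valuation ring, once for each scale of separation.

Finite-sample guarantees usually assume full rank and well-conditioned emissions [HKZ12]. Abraham, Gassiat and Naulet [AGN23] obtain sharp rates near the degenerate boundary for two states. Closest to Theorem 3(1) is the work of Pham, Le, Rinaldo and Ho [PLRH26], who derive separation-dependent inverse inequalities for Gaussian hidden Markov models observed through independent trajectories of fixed length. Under exact specification their separation exponents do not grow with the window, and the constants in their global bounds may depend on the smallest state probability. Our rate is uniform over all separations and weights.

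**Trees and fields.** Hidden Markov trees and fields are standard in signal and image analysis [CNB98, GG84, KGK95]. We are not aware of earlier separation-free minimax rates for their joint latent laws. For weighted tree automata, the smallest distinguishing trees can be exponentially large [MW15], which parallels Theorem 3(2).

The encoding of computations by finite tilings is classical; see Kari [Kar94]. Related reductions give undecidability results for tensor networks [SMG+20] and noisy cellular automata [MT26], and a busy beaver cutoff for frustration-free Hamiltonians [Shi26]. Here the tilings are realized by positive, arbitrarily weak interactions, and their size becomes a minimax exponent.

### 1.5 Notations

A multi-index $\alpha$ is a finitely supported map from $\Gamma$ to the nonnegative integers, of degree $|\alpha|=\sum_v\alpha_v$. We write
$$
m_\alpha(\theta)=\mathbb E_\theta\prod_vU_v^{\alpha_v},\qquad \Delta_\alpha(\theta,\theta')=m_\alpha(\theta)-m_\alpha(\theta').
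$$
The Hermite polynomials $H_j$ satisfy $\mathbb EH_j(u+Z)=u^j$. The density of $Z_V$ is $\varphi_V$. The order of vanishing at $t=0$ is denoted by $\operatorname{ord}$. Constants may depend on $\Gamma,k,\beta,\Lambda$ and on any arc under discussion, but not on $R$.

### 1.6 Organization

Section 2 collects the analytic tools, and Section 3 states the moment comparison theorems. The estimator is analyzed in Section 4, and the lower bounds are given in Section 5. Section 6 discusses limitations and open problems. The remaining proofs are in Section 7.

## 2 Preliminaries

### 2.1 Cluster expansion

Call $w\in\mathbb C^k$ *admissible* if $\sum_sw(s)=1$ and $\|w\|_1<2$. For admissible site weights $(w_v)$ and complex interactions with $|\psi_i-1|<2\beta_0$, put
$$
\Xi_G(w,\psi)=\sum_{s\in[k]^G}\prod_{v\in G}w_v(s_v)\prod_{(v,vg_i)\text{ in }G}\psi_i(s_v,s_{vg_i}).
$$

**Lemma 1.** *Suppose $\beta_0$ is small enough in terms of $q$. Then there are holomorphic, translation-covariant functions $\Phi_A$ of $\psi$ and $(w_v)_{v\in A}$, indexed by finite sets $A$, and constants $\bar\Phi_A\ge|\Phi_A|$, such that*
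$$
\Xi_G=\exp\sum_{A\subset G}\Phi_A,\qquad \sum_{A\ni v}\bar\Phi_A\,e^{2|A|}\le\frac12\quad\text{for every }v. \tag{2}
$$

*Proof.* Expand each interaction as $1+(\psi_i-1)$. This writes $\Xi_G$ as a sum over collections of vertex-disjoint connected edge sets. A connected set of $j$ edges has an activity that is polynomial in $(w,\psi)$ and has modulus at most $2^{j+1}(2\beta_0)^j\le(8\beta_0)^j$. At most $C_q^j$ such sets touch a given site. Hence, for small $\beta_0$, the convergence theorem of Kotecký and Preiss [KP86] applies (see also [FV17, Chapter 5]). Let $\Phi_A$ be the sum of the cluster terms with vertex set $A$, and let $\bar\Phi_A$ be the corresponding majorant series. ∎

For a finite set $B$ and admissible weights $w$ that equal $\lambda$ outside $B$, define
$$
L_B(w)=\sum_{A\cap B\ne\emptyset}\big[\Phi_A(w,\psi)-\Phi_A(\lambda,\psi)\big].
$$
By (2), $|L_B|\le|B|/7$. Placing the point masses $\delta_{s_v}$ on $B$ and letting $G\uparrow\Gamma$ gives
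$$
\mathbb P_\theta(S_B=s)=\prod_{v\in B}\lambda(s_v)\cdot e^{L_B(\delta_s)}. \tag{3}
$$
This proves that the stationary field exists. It also shows that its marginals extend holomorphically to the complex neighborhood $\mathcal N$ of $\Theta$ on which $\lambda$ is admissible, $|\psi_i-1|<2\beta_0$ and $|\mu|<2$. On $\mathcal N$,
$$
\sum_{s\in[k]^B}|\mathbb P_\theta(S_B=s)|\le(2e^{1/7})^{|B|}\le e^{|B|}. \tag{4}
$$

Next, for a real observation $x$, let
$$
h^x(s)=\lambda(s)e^{\mu(s)x-\mu(s)^2/2},\qquad g_\theta(x)=\sum_sh^x(s),\qquad \lambda^x=h^x/g_\theta(x).
$$
Placing the weights $\lambda^{x_v}$ at the sites of a finite set $V$ gives the density of $X_V$:
$$
p_\theta(x)=\varphi_V(x)\prod_{v\in V}g_\theta(x_v)\cdot\exp L_V\big((\lambda^{x_v})_{v\in V}\big). \tag{5}
$$

### 2.2 Analytic arcs

We use two results from real analytic geometry.

- The ring of germs of real analytic functions on a compact semianalytic set is Noetherian [Fri67].
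- Globally subanalytic sets are closed under Boolean operations and projections, and globally subanalytic families of nonempty sets admit globally subanalytic selections. A bounded globally subanalytic function on $(0,\delta_0)$ has a convergent Puiseux expansion at $0$. If $f$ is analytic near a compact semianalytic set and has zeros in it, then on that set the distance to those zeros is at most $C|f|^{\gamma}$ for some $\gamma>0$ (Łojasiewicz's inequality). See [vdDM96].

By the first result, the ideal generated by all the $\Delta_\alpha$ on $\Theta^2$ is generated by those with $\alpha$ in some finite set $\mathcal A$. Put
$$
\Delta=\max_{\alpha\in\mathcal A}|\Delta_\alpha|.
$$
Then $|\Delta_\alpha|\le C_\alpha\Delta$ for every $\alpha$. Since bounded random vectors are determined by their moments, $\Delta=0$ exactly when the two laws of $U$ agree.

The function $W_\Lambda$ is the value of a finite linear program with analytic marginals and piecewise linear costs. It is therefore continuous and globally subanalytic.

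An *arc* is a map $t\mapsto(\theta_t,\theta_t')$ from $[0,t_0]$ to $\Theta^2$ given by convergent power series. To each arc we attach the orders
$$
a=\min_\alpha\operatorname{ord}\Delta_\alpha(\theta_t,\theta_t'),\qquad b=\operatorname{ord}W_\Lambda(\theta_t,\theta'_t).
$$
We call the arc *proper* if $0<b<\infty$. Along a proper arc, $a<\infty$, $\Delta\asymp t^a$ and $W_\Lambda\asymp t^b$.

## 3 Moment comparison theorems

The first comparison theorem identifies the exponent of Theorem 1.

**Proposition 1.** *The ratio $2a/b$ attains a maximum $\kappa=\kappa_\Gamma(k,\Lambda)$ over proper arcs. This number is rational and at least $2$, and*
$$
W_\Lambda\le C\Delta^{2/\kappa}\quad\text{on }\Theta^2.
$$

*Proof.* Let $\omega(\delta)=\max\{W_\Lambda:\Delta\le\delta\}$. By compactness, $\omega(\delta)\to0$ as $\delta\to0$. Comparing the constant fields $U\equiv0$ and $U\equiv\delta$ shows that $\omega(\delta)\ge\delta$ for $\delta\le1$. As $\omega$ is subanalytic, $\omega(\delta)\sim c\delta^\gamma$ for a rational $\gamma\in(0,1]$. Hence $W_\Lambda\le C\Delta^\gamma$, and every proper arc has $b\ge\gamma a$.

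Now select a maximizer for each $\delta$ subanalytically. Substituting $\delta=t^p$ in its Puiseux expansion, for a suitable integer $p$, gives an arc with $a\ge p$ and $b=\gamma p$. Thus the maximum of $2a/b$ is $2/\gamma$. ∎

The second holds for all windows at once.

**Proposition 2.** *There is $\gamma\in(0,1]$ such that $\bar d\le C\Delta^\gamma$ on $\Theta^2$.*

The third gives explicit exponents. On graphs without cycles they do not depend on the window.

**Proposition 3.** *Every proper arc satisfies $a\le Db$, where one may take*

1. *$D=(2k-1)|\Lambda|$ on any Cayley graph;*
2. *$D=2k-1$ on $\mathbb Z$;*
3. *$D=4k\,3^{8k}$ on $\mathbb T$.*

*Consequently, $\kappa_\Gamma(k,\Lambda)\le2D$.*

## 4 Estimator and statistical guarantees

For $\alpha\ne0$, let $r(\alpha)$ be the smallest integer $r$ such that $|\alpha|\le r$ and $\alpha$ is supported in $B_r$.

**Algorithm 1 (Denoised method of moments for dependent labels).**

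1. For every $\alpha\neq0$ with $r=r(\alpha)\le R$, compute the unbiased estimate
$$
\tilde m_\alpha=\frac1{|B_{R-r}|}\sum_{v\in B_{R-r}}\prod_uH_{\alpha_u}(X_{vu}).
$$
2. Report a point $\hat\theta\in\Theta$ that minimizes, to within $1/n$,
$$
\sum_{r(\alpha)\le R}e^{-r(\alpha)^3}\,|m_\alpha(\theta)-\tilde m_\alpha| .
$$

By (2) and (3), the model moments can be evaluated to any precision, so the second step is a finite search. The algorithm does not need to know the set $\mathcal A$. It includes every moment eventually, with weights that keep the total noise summable.

**Lemma 2.** *For all large $R$, we have $\sup_\theta\mathbb E_\theta\,\Delta(\theta,\hat\theta)\le Cn^{-1/2}$.*

*Proof of the upper bounds in Theorems 1–3.* Proposition 1, Lemma 2 and Jensen's inequality give
$$
\mathbb E_\theta W_\Lambda(\theta,\hat\theta)\le C\big(\mathbb E_\theta\Delta(\theta,\hat\theta)\big)^{2/\kappa}\le Cn^{-1/\kappa}.
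$$
In the same way, Proposition 2 gives Theorem 2 with $\bar\kappa=2/\gamma$. It also gives $b\ge\gamma a$ on every proper arc, for every window, so that $\kappa_\Gamma(k)\le\bar\kappa$. The explicit upper bounds on the exponents are Proposition 3. ∎

## 5 Lower bounds

### 5.1 Moment matching for dependent observations

For independent data, matching moments makes one observation uninformative, and tensorization handles the rest of the sample. The next result replaces tensorization.

**Proposition 4.** *For every arc with $1\le a<\infty$ there are $C,t_0>0$ such that, for every finite $V\subset\Gamma$ and every $t\in[0,t_0]$, the laws of $X_V$ satisfy*
$$
\mathrm{KL}(p_{\theta_t}\,\|\,p_{\theta_t'})\le C\,|V|\,t^{2a}.
$$

*Proof of the lower bounds in Theorem 1.* Take a proper arc with $2a/b=\kappa$, and set $t=c\,n^{-1/(2a)}$. For small $c$, Proposition 4 and Pinsker's inequality put the two sample distributions within total variation $1/2$. Le Cam's two-point bound then gives
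$$
\mathcal R_n(\Lambda)\ge \tfrac14W_\Lambda(\theta_t,\theta_t')\ge c'\,n^{-1/\kappa}.
$$

To see that $\kappa\ge4k-2$, take two different $k$-atomic laws on $[-1,1]$ with the same first $2k-2$ moments [WY20]. Scale both by $t$, and use independent labels. A joint moment can then differ only if some $\alpha_v\ge2k-1$. This arc has $a\ge2k-1$ and $b=1$. ∎

Together with Proposition 3, this proves Theorem 3(1).

### 5.2 Tilings

Let $q\ge2$, and call $g_1,g_1^{-1},g_2,g_2^{-1}$ the four *sides* of a site. A *tile* $\tau$ assigns to each side either a color or the symbol "blank", with at least one side colored.

Given a set of tiles, a *patch* places one of them at each site of a finite nonempty set, called its support. Every other site receives four blank sides. We require that
$$
\tau_v(g_i)=\tau_{vg_i}(g_i^{-1})\qquad\text{for all }v\in\Gamma\text{ and }i=1,2.
$$

**Proposition 5.** *Suppose that a set of $T$ tiles admits a patch, and that a smallest patch has support $\Lambda$. Then $\kappa_\Gamma(k,\Lambda)\ge2|\Lambda|$ for all $k\ge16T$.*

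*Proof.* A state is a pair $s=(\tau,\sigma)$, where $\tau$ is a tile and $\sigma$ assigns a sign $\pm1$ to each of the four sides. Let $\lambda$ be uniform on these $16T$ states, and give any further states weight zero. Define
$$
y(s)=\prod_{g:\ \tau(g)\text{ is colored}}\sigma(g).
$$
For $i=1,2$, let
$$
\psi_i(s,s')=1+\beta\,\sigma(g_i)\,\sigma'(g_i^{-1})\,\mathbf 1\{\tau(g_i)=\tau'(g_i^{-1})\ne\text{blank}\},
$$
and let $\psi_i\equiv1$ for $i>2$.

Fix finite sets $A\subset G$. Consider the expectation of $\prod_{v\in A}y(S_v)$ times the product of the interactions in $G$, under independent states with law $\lambda$. Expand the interactions as a sum over sets $F$ of edges, and average over the signs with the tiles held fixed.

Each sign occurs at most once in the edge factors and at most once in the factors $y$. So a term survives exactly when the following three conditions hold:

- every edge of $F$ joins two sides of the same color;
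- no edge of $F$ touches a site outside $A$;
- every colored side of a site in $A$ belongs to an edge of $F$.

For $A=\emptyset$, only $F=\emptyset$ survives, so the partition function is $1$. For $A\ne\emptyset$, the conditions say that the tiles on $A$ form a patch and that $F$ is its set of colored edges. Hence
$$
\mathbb E\prod_{v\in A}y(S_v)=T^{-|A|}\sum_{\text{patches with support }A}\beta^{\#\{\text{colored edges}\}}. \tag{6}
$$
The right side does not depend on $G$, so (6) also holds in infinite volume.

Now take the arc $\theta_t=(\lambda,\psi,ty)$ and $\theta'_t=(\lambda,1,ty)$. Under $\theta_t'$, the $y(S_v)$ are independent symmetric signs. By (6), $\Delta_\alpha$ vanishes identically unless $\{v:\alpha_v\text{ is odd}\}$ supports a patch, and in that case it is a positive multiple of $t^{|\alpha|}$. Thus $a=|\Lambda|$. The two laws of $y(S_\Lambda)$ differ and do not depend on $t$, so $b=1$. Proposition 1 completes the proof. ∎

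Example 1 uses the four corner tiles of a unit square, with a different color on each of its four edges. The following two tile sets force much larger patches.

**Lemma 3.** *On $\mathbb T$, for each $r\ge1$, there is a set of $2r+1$ tiles whose smallest patch has $2^{r+1}-1$ sites.*

**Lemma 4.** *From an $r$-state, two-symbol Turing machine one can compute a set of $6r+19$ tiles on $\mathbb Z^2$ that admits a patch if and only if the machine halts on the blank tape. If the machine halts after $N$ steps, then every patch has at least $N$ sites.*

*Proof of the lower bounds in Theorem 3(2)–(3), and of Corollary 1.* On the tree, suppose $k\ge48$ and put $r=\lfloor(k-16)/32\rfloor$. Proposition 5 and Lemma 3 give
$$
\kappa_{\mathbb T}(k)\ge2^{r+2}-2\ge2^{r+3/2}\ge2^{k/32}.
$$
For $k<48$, the bound $4k-2$ suffices.

On the lattice, apply Lemma 4 to a machine that runs for $\mathrm{BB}(r)$ steps, and note that $16(6r+19)=96r+304$. A patch in $\mathbb Z^d$ is a union of planar patches, so the same tiles work for every $d\ge2$.

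For the corollary, the finite set $\mathcal A$ determines the law of $U$. The two models $\theta_1,\theta'_1$ in the proof of Proposition 5 differ in law but agree on all moments of degree below the size of the smallest patch. For an arbitrary machine, (6) shows that they give the same law to $U$ exactly when the machine does not halt. Finally, the laws of $U$ and $X$ determine each other. ∎

## 6 Extensions and discussions

**Scope of the lower bounds.** Theorem 3 concerns exponents. The signal in (6) is exponentially small in the size of the patch, so the slow rates are asymptotic statements with very small constants. They rule out any computable bound on the exponent in terms of $k$. They do not say that commonly fitted image models are this hard.

**Symmetric interactions.** The tiles use interactions that depend on the direction of an edge. We do not know how the exponent grows when all the $\psi_i$ equal one symmetric matrix.

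**Strong dependence and unknown variances.** Theorems 1 and 2 rely on the cluster expansion, and hence on weak interactions. By contrast, the proof of Proposition 3(2) uses only the Markov property, and applies to analytic arcs of arbitrary stationary chains. We have assumed throughout that the noise variance is known. Our argument on the line uses the fact that the estimable functions of the mean form an algebra, and this fails when the variances are unknown.

**Computation.** We make no claim that Algorithm 1 is efficient. The set of attainable moments is not convex, so the semidefinite projection of [WY20] does not carry over directly.

## 7 Proofs

### 7.1 Proof of Proposition 2

The limit (3) is a Gibbs measure. The conditional law of a state given its neighbors is proportional to $\lambda$ times the $2q$ incident interactions, and it is Lipschitz in $\theta$ in total variation. Changing one neighbor moves this law by $O(\beta)$ for each connecting edge. After decreasing $\beta_0$ if necessary, Dobrushin's condition therefore holds with constant $1/2$.

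Dobrushin's comparison theorem [Geo11, Theorem 8.20] then gives, for every local function $f$ of the states,
$$
|\mathbb E_\theta f-\mathbb E_{\theta'}f|\le C\|\theta-\theta'\|\sum_v\operatorname{osc}_v(f),
$$
where $\operatorname{osc}_v(f)$ is the oscillation of $f$ in the state at $v$.

Apply this to $f=F(\mu(S_\Lambda))$, where $F$ is 1-Lipschitz for the $\ell_1$ norm. Each oscillation is at most $2$. Replacing $\mu$ by $\mu'$ changes $f$ by at most $|\Lambda|\|\mu-\mu'\|_\infty$. By Kantorovich duality,
$$
\bar d(\theta,\theta')\le C\|\theta-\theta'\|.
$$

The pseudometric $\bar d$ vanishes on $\mathcal Z=\{\Delta=0\}$. By the triangle inequality,
$$
\bar d(\theta,\theta')\le C\operatorname{dist}\big((\theta,\theta'),\mathcal Z\big).
$$
Łojasiewicz's inequality for $\sum_{\alpha\in\mathcal A}\Delta_\alpha^2$ bounds the right side by $C\Delta^\gamma$. As $\Delta$ is bounded, we may assume $\gamma\le1$. ∎

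### 7.2 Proof of Proposition 3

Fix a proper arc. Let $\mathcal O$ be the ring of convergent real power series in $t$, which is a discrete valuation ring. Put $m=2k$, and regard $\mathcal O^m$ as an algebra under coordinatewise multiplication. Its first $k$ coordinates refer to the states of $\theta_t$, and its last $k$ to those of $\theta'_t$. Let $x=(\mu_t,\mu'_t)\in\mathcal O^m$.

For a finite set $E\subset\Gamma$ and vectors $f_v\in\mathcal O^m$, define
$$
\langle f\rangle_E=\mathbb E_{\theta_t}\prod_{v\in E}f_v(S_v)-\mathbb E_{\theta'_t}\prod_{v\in E}f_v(k+S_v).
$$
By (3), this is an element of $\mathcal O$. For an $\mathcal O$-subalgebra $\mathcal B\subset\mathcal O^m$ containing $\mathbf 1$, let $\operatorname{val}(\mathcal B)$ be the smallest order of $\langle f\rangle_E$ over all choices of $f_v\in\mathcal B$. In case 1 we allow only $E=\Lambda$. In cases 2 and 3 we allow every finite $E$. In all cases, $\operatorname{val}(\mathcal B)\ge0$ and $\operatorname{val}(\mathcal O[x])\ge a$.

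The key step bounds the cost of magnifying the means by one power of $t$.

**Lemma 5.** *If $y\in\mathcal O^m$ and $ty\in\mathcal B$, then $\operatorname{val}(\mathcal B[y])\ge\operatorname{val}(\mathcal B)-D$.*

*Proof of Proposition 3.* Write $i\sim_ji'$ if $t^j$ divides $x_i-x_{i'}$. Let $c_0=0$. For $j\ge1$, let $c_j\in\mathcal O^m$ be constant on each $\sim_j$-class, and equal there to one of the $x_i$ in that class. Define
$$
y_j=\frac{x-c_j}{t^j}\in\mathcal O^m,\qquad \mathcal B_0=\mathcal O[x],\qquad\mathcal B_{j+1}=\mathcal B_j[y_{j+1}].
$$

We claim that $\mathcal B_j$ contains the indicator of every $\sim_{j+1}$-class $K$. By induction it contains the indicator of the $\sim_j$-class $K'\supset K$; for $j=0$ this is $\mathbf 1$. Consider the polynomials
$$
P(Y)=\prod_{i\in K}(Y-y_{j,i}),\qquad Q(Y)=\prod_{i\in K'\setminus K}(Y-y_{j,i}).
$$
A root of $P$ and a root of $Q$ differ by a unit of $\mathcal O$. So their resultant is a unit, and $uP+wQ=1$ for some $u,w\in\mathcal O[Y]$. Then $\mathbf 1_K=\mathbf 1_{K'}\cdot(wQ)(y_j)$, which proves the claim.

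The vector $(c_{j+1}-c_j)/t^j$ lies in $\mathcal O^m$ and is constant on $\sim_{j+1}$-classes, so it belongs to $\mathcal B_j$. Therefore
$$
ty_{j+1}=y_j-(c_{j+1}-c_j)/t^j\in\mathcal B_j.
$$
Lemma 5 now gives $\operatorname{val}(\mathcal B_j)\ge(a-jD)_+$.

For $J$ large enough, $c_J=x$. Given a 1-Lipschitz function $F$ on $\mathbb R^\Lambda$ and $\mathbf i\in[m]^\Lambda$, write
$$
F(x_{\mathbf i})=F(0)+\sum_{j<J}\big[F(c_{j+1,\mathbf i})-F(c_{j,\mathbf i})\big].
$$
The $j$th bracket is $O(t^j)$, uniformly in $F$, and depends only on the $\sim_{j+1}$-classes of the entries of $\mathbf i$. By the claim, the two models assign to each pattern of classes probabilities that differ by $O(t^{(a-jD)_+})$. Hence
$$
W_\Lambda=O\Big(\sum_{j<J}t^{\,j+(a-jD)_+}\Big).
$$
Since $D\ge1$, every exponent in this sum is at least $a/D$. Thus $b\ge a/D$. ∎

*Proof of Lemma 5.* **Any graph.** The vector $y$ is a root of a monic polynomial of degree $m$ over $\mathcal O$. So $\mathcal B[y]=\sum_{i<m}\mathcal By^i$, and
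$$
t^{m-1}\mathcal B[y]\subset\mathcal B. \tag{7}
$$
By multilinearity, at most $(m-1)|E|$ orders are lost on a set $E$. Taking $E=\Lambda$ proves case 1.

**The Markov property.** On $\mathbb Z$ and $\mathbb T$, the field is a tree-indexed Markov chain. For positive $\lambda$ this holds on every finite subtree and passes to the limit. By (3), the transition probabilities in a direction $g\in\{g_i^{\pm1}\}$ are analytic on $\Theta$, because the factor $\lambda(s)$ of the conditioning state cancels. The factorization therefore extends to all of $\Theta$ by continuity.

Let $Q_g$ be the block-diagonal matrix formed from the transition matrices of the two models. Its entries lie in $\mathcal O$, and $Q_g\mathbf 1=\mathbf 1$. By inserting $f_v=\mathbf 1$, we may assume that $E$ is a rooted subtree. Then
$$
\langle f\rangle_E=\ell(h_{\mathrm{root}}),\qquad h_v=f_v\prod_{\text{children }vg}Q_gh_{vg}, \tag{8}
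$$
where the linear functional $\ell$ is the difference of the two one-site expectations.

**The line.** Root $E$ at its leftmost site, so that only one matrix $Q$ occurs. Let $\mathcal M\subset\mathcal O^m$ be the smallest submodule that contains $\mathbf 1$ and is stable under three operations: applying $Q$, multiplying by $\mathcal B$, and multiplying by $y$. Let $\mathcal M_i$ be the span of the vectors obtained from $\mathbf 1$ with at most $i$ multiplications by $y$.

The real vector space $\overline{\mathcal M}=\mathcal M/t\mathcal M$ has dimension at most $m$. The images $\overline{\mathcal M}_i$ of the $\mathcal M_i$ in it are increasing, and $\overline{\mathcal M}_0\ne0$ because $\mathbf 1\notin t\mathcal M$. If $\overline{\mathcal M}_i=\overline{\mathcal M}_{i+1}$, then this subspace is stable under all three operations and so equals $\overline{\mathcal M}$.

Therefore $\overline{\mathcal M}_{m-1}=\overline{\mathcal M}$, and Nakayama's lemma gives $\mathcal M_{m-1}=\mathcal M$. Since $ty\in\mathcal B$, we obtain $t^{m-1}\mathcal M\subset\mathcal M_0$. By (8), the ideals $\ell(\mathcal M)$ and $\ell(\mathcal M_0)$ have orders $\operatorname{val}(\mathcal B[y])$ and $\operatorname{val}(\mathcal B)$. This proves case 2.

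**The tree.** For each of the four directions $g$, let $\mathcal M^g_0=\mathcal O\mathbf 1$ and
$$
\mathcal M^g_{j+1}=\operatorname{span}\Big\{f\prod_{g'\ne g^{-1}}Q_{g'}h_{g'}:\ f\in\mathcal B[y],\ h_{g'}\in\mathcal M_j^{g'}\Big\}.
$$
These modules increase with $j$. Their union $\mathcal M^g$ is spanned by the vectors $h_v$ in (8) at sites entered in direction $g$.

The recursion is multilinear, so it descends to the four quotients $\mathcal M^g/t\mathcal M^g$, whose dimensions sum to at most $4m$. If none of the four images grows at some step, then none grows later. By Nakayama's lemma, $\mathcal M^g=\mathcal M^g_{4m}$.

Consequently, every $\langle f\rangle_E$ with $f_v\in\mathcal B[y]$ is an $\mathcal O$-linear combination of such expressions on the ball of radius $4m$. This ball has $2\cdot3^{4m}-1$ sites. By (7), at most $2(m-1)3^{4m}\le4k\,3^{8k}$ orders are lost. ∎

### 7.3 Proof of Lemma 2

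Fix $\alpha$, with support $B$ and $r=r(\alpha)$. Then $|B|\le r$. Put $Y_v=\prod_uH_{\alpha_u}(X_{vu})$. For $|u|\le1$,
$$
\mathbb EH_j(u+Z)^2=\sum_{i=0}^j\binom ji^2\,i!\,u^{2(j-i)}\le4^jj!,
$$
so $\mathbb EY_v^2\le(4r)^r$. For fixed $v$, at most $r^2$ sites $v'$ have $vB\cap v'B\ne\emptyset$.

Suppose instead that $vB$ and $v'B$ are disjoint. Then $\operatorname{Cov}(Y_v,Y_{v'})$ is the covariance of the two conditional means given $S$, which are functions of $S_{vB}$ and $S_{v'B}$ bounded by $1$. By (3), the joint law of these two blocks differs from the product of their laws by a factor between $e^{-\eta}$ and $e^{\eta}$, where
$$
\eta=\eta(v,v')=4\sum_{A\text{ meets both }vB\text{ and }v'B}\bar\Phi_A\le r .
$$
Hence $|\operatorname{Cov}(Y_v,Y_{v'})|\le e^r\eta(v,v')$. A set $A$ meets $v'B$ for at most $r|A|$ sites $v'$, so (2) gives $\sum_{v'}\eta(v,v')\le2r^2$.

Combining the two cases,
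$$
\sum_{v'}|\operatorname{Cov}(Y_v,Y_{v'})|\le3r^2(4r)^r.
$$
Since $n\le|B_{R-r}|\,|B_r|$ and $|B_r|\le(2q+1)^r$, we obtain $\operatorname{Var}(\tilde m_\alpha)\le e^{Cr^2}/n$.

At most $(|B_r|+1)^r\le e^{Cr^2}$ multi-indices have $r(\alpha)=r$. So the objective in Algorithm 1, evaluated at the true $\theta$, has expectation at most
$$
n^{-1/2}\sum_{r\ge1}e^{Cr^2-r^3}\le Cn^{-1/2}.
$$
By near-optimality of $\hat\theta$ and the triangle inequality,
$$
\mathbb E_\theta\sum_{r(\alpha)\le R}e^{-r(\alpha)^3}|\Delta_\alpha(\theta,\hat\theta)|\le Cn^{-1/2}.
$$
For large $R$, this sum includes every $\alpha\in\mathcal A$. ∎

### 7.4 Proof of Proposition 4

Decrease $t_0$ so that the arc extends holomorphically, with values in $\mathcal N^2$, to a neighborhood of $|z|\le2t_0$. Let $K(t)=\mathrm{KL}(p_{\theta_t}\|p_{\theta'_t})$. We first show that $K$ vanishes to order $2a$, with a constant that may depend on $V$. We then show that its derivative of that order is $O(|V|)$.

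**Step 1: the order of vanishing.** For fixed $x$, the Hermite expansion
$$
p_\theta(x)=\varphi_V(x)\sum_{\alpha\text{ supported in }V}m_\alpha(\theta)\prod_{v\in V}\frac{H_{\alpha_v}(x_v)}{\alpha_v!}
$$
converges uniformly on $\mathcal N$. Hence $z\mapsto p_{\theta_z}(x)-p_{\theta'_z}(x)$ has a zero of order at least $a$ at the origin. By (4), it is bounded by $C_V\varphi_V(x)e^{2\|x\|_1}$ on $|z|\le2t_0$. The Schwarz lemma gives
$$
|p_{\theta_t}(x)-p_{\theta'_t}(x)|\le C_V\,t^a\,\varphi_V(x)\,e^{2\|x\|_1}.
$$
For real $t\in[0,t_0]$ we also have $p_{\theta_t'}(x)\ge c_V\varphi_V(x)e^{-\|x\|_1}$. Bounding the Kullback–Leibler divergence by the $\chi^2$-divergence yields
$$
K(t)\le C_V\,t^{2a}. \tag{9}
$$

**Step 2: the derivatives.** Insert (5) into $K(t)$. The factors $\varphi_V$ cancel. What remains is a signed sum of terms
$$
I_A(t)=\mathbb E_Z\sum_{s\in[k]^{A\cap V}}\mathbb P_{\theta_t}(S_{A\cap V}=s)\,\Psi_A\big(\theta^*_t,\ \mu_t(s)+Z_{A\cap V}\big),
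$$
where $\theta^*_t$ is either $\theta_t$ or $\theta_t'$. For each choice of $\theta_t^*$, the terms are of two kinds:

- For each $A$ meeting $V$, there is a term with $\Psi_A=\Phi_A((\lambda^{x_v}),\psi)-\Phi_A(\lambda,\psi)$, where the weights outside $V$ remain $\lambda$.
- For each $v\in V$, there is a term with $A=\{v\}$ and $\Psi_A=\log g_{\theta^*}(x_v)$.

Fix $Z$ and a real $t\in[0,t_0]$, and put $\zeta=\max_{v\in A\cap V}|Z_v|$. For complex $z$, let $h(z)$ be the vector $h^x$ of Section 2.1 for the parameter $\theta_z^*$ and the point $x=\mu_z(s_v)+Z_v$. Let $g(z)$ be the sum of its entries.

At $z=t$ the entries are nonnegative, and $g(t)\ge e^{-\zeta-2}$. On $|z|\le3t_0/2$ we have $\|h'(z)\|_1\le Ce^{3\zeta}$. Therefore, on a disc about $t$ of radius $\rho=ce^{-4\zeta}$,
$$
\|h(z)-h(t)\|_1\le g(t)/4.
$$
On this disc, $h(z)/g(z)$ has $\ell_1$ norm at most $5/3$, so it is admissible. Also, $\log g(z)$ is holomorphic there and bounded by $C(1+\zeta)$.

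By Lemma 1 and (4), the integrand of a term of the first kind is holomorphic on the disc and bounded by $2\bar\Phi_Ae^{|A|}$. By Cauchy's estimate, its derivatives of order $j\le2a+1$ at $t$ are at most $C\bar\Phi_Ae^{|A|}e^{4j\zeta}$. Since
$$
\mathbb Ee^{4j\zeta}\le\sum_{v\in A\cap V}\mathbb Ee^{4j|Z_v|}\le C|A|,
$$
we obtain $|I_A^{(j)}(t)|\le C|A|e^{|A|}\bar\Phi_A$. The same argument bounds the derivatives of each term of the second kind by a constant.

These bounds are uniform in $t$ and justify differentiating under the expectation and the sum. By (2), $K$ is $2a$ times continuously differentiable on $[0,t_0]$, and
$$
|K^{(2a)}(t)|\le C|V|+C\sum_{v\in V}\sum_{A\ni v}|A|e^{|A|}\bar\Phi_A\le C|V|.
$$
By (9), all derivatives of $K$ of order below $2a$ vanish at $0$. Taylor's theorem now gives $K(t)\le C|V|t^{2a}$. ∎

### 7.5 Proofs for Section 5.2

*Proof of Lemma 3.* Use the colors $1,\dots,r$. The root tile has color $r$ on the sides $g_1$ and $g_2$. For $1\le i\le r$ and $g\in\{g_1,g_2\}$, the tile $(i,g)$ has color $i$ on the side $g^{-1}$. If $i>1$, it also has color $i-1$ on the sides $g_1$ and $g_2$. All other sides are blank.

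In a patch, the neighbor of a tile $(i,g)$ across the side $g^{-1}$ must be a tile of level $i+1$, or the root tile if $i=r$. So every patch contains a root tile. A root tile forces a complete binary tree of depth $r$, with $2^{r+1}-1$ sites, and that tree is itself a patch. ∎

*Proof of Lemma 4.* Let the machine have $r$ working states, initial state $p_0$, and an additional halting state $\mathsf H$. The table lists the tiles. A dash denotes a blank side, $u$ and $u'$ are tape symbols, and $p$ and $p'$ are states.

| Tile | South | North | West | East | Number |
|---|---|---|---|---|---|
| bottom left corner | – | left | – | bot$_1$ | 1 |
| bottom, left of head | – | $0$ | bot$_1$ | bot$_1$ | 1 |
| bottom, head | – | $(p_0,0)$ | bot$_1$ | bot$_2$ | 1 |
| bottom, right of head | – | $0$ | bot$_2$ | bot$_2$ | 1 |
| bottom right corner | – | right | bot$_2$ | – | 1 |
| left wall | left | left | – | $\circ$ | 1 |
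| right wall | right | right | $\circ$ | – | 1 |
| copy | $u$ | $u$ | $\circ$ | $\circ$ | 2 |
| rule $(p,u)\mapsto(p',u',\text{right})$ | $(p,u)$ | $u'$ | $\circ$ | $\overrightarrow{p'}$ | $2r$ rules in all |
| rule $(p,u)\mapsto(p',u',\text{left})$ | $(p,u)$ | $u'$ | $\overleftarrow{p'}$ | $\circ$ | |
| head arrives from the left | $u$ | $(p,u)$ | $\overrightarrow p$ | $\circ$ | $2(r+1)$ |
| head arrives from the right | $u$ | $(p,u)$ | $\circ$ | $\overleftarrow p$ | $2(r+1)$ |
| top left corner | left | – | – | top | 1 |
| top | $u$ or $(\mathsf H,u)$ | – | top | top | 4 |
| top right corner | right | – | top | – | 1 |

There are $6r+19$ tiles. If the machine halts, its space-time diagram, framed by a sufficiently wide rectangle, is a patch.

Conversely, take any patch. A lowest tile has a blank south side, so it is a bottom tile. The horizontal colors and the finiteness of the patch force a complete bottom row. The north side of this row displays a blank tape, with exactly one head in state $p_0$, between two walls.

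Suppose that a row displays a configuration. Every site above it is occupied, and by the horizontal colors the new row consists either entirely of top tiles or of none. A top row is possible only if the head is in state $\mathsf H$. Otherwise the head cell receives its rule tile. The arrow on that tile forces an arrival tile next to it, and no other arrival tile can occur, because each needs an adjacent rule tile. So the new row displays the next configuration.

The patch is finite, so the machine halts. The patch contains a separate row for each step of the computation. ∎
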